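\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}_{\Delta,\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bk}{\bm{k}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\KL}{\operatorname{KL}}

\title{The Density Threshold for Fixed Slices of Bipartite Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate counting and sampling of independent sets with prescribed densities $\alpha_L,\alpha_R$ on the two sides of a bipartite graph of maximum degree $\Delta$. Narang, Perkins, Wang and Wee proved hardness when the mean density $\alpha$ lies in $(1/\Delta,1/2)$ and $\alpha_L/\alpha_R$ lies in an explicit interval. They asked whether the problem is tractable outside that interval.

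For every $\Delta\ge3$ we give an FPTAS and a sampler whenever $\alpha<1/\Delta$, so $1/\Delta$ is the exact threshold for balanced slices. We also answer their question negatively: for every $\Delta\ge3$ and every $\alpha\in(1/\Delta,1/2)$, hardness extends strictly beyond their interval, although sufficiently lopsided slices are tractable. Finally, we determine the phase diagram for densities $(A_L/\Delta,A_R/\Delta)$ as $\Delta\to\infty$. The transition is at $\min\{A_Le^{A_R},A_Re^{A_L}\}=e$.
\end{abstract}

\tableofcontents

\section{Introduction}

The hard-core model draws an independent set $I$ of a graph with probability proportional to $\lambda^{|I|}$. On graphs of maximum degree $\Delta\ge3$, its complexity changes at
\[
\lambda_c=\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}.
\]
Below $\lambda_c$ one can sample and approximate the partition function efficiently \cite{Weitz}. Above it one cannot, unless $\mathbf{NP}=\mathbf{RP}$ \cite{Sly,SS,GSV}. On bipartite graphs the supercritical problem is only known to be $\#\mathbf{BIS}$-hard \cite{Cai}. For random regular bipartite graphs of large degree, Kocurek, Oveis Gharan and Tjowasi \cite{KOT} obtained algorithms by splitting the model into slices of fixed size. This paper concerns the worst-case complexity of such slices.

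Let $\cG$ be the class of bipartite graphs $G=(L\sqcup R,E)$ with maximum degree at most $\Delta$ and $|L|=|R|=n$. For fixed $\ba=(\alpha_L,\alpha_R)\in(0,1)^2$, the \emph{slice} $\ba$ consists of the independent sets for which
\[
X:=(|I\cap L|,|I\cap R|)\quad\text{equals}\quad \bk:=(\lfloor\alpha_Ln\rfloor,\lfloor\alpha_Rn\rfloor).
\]
Write $\alpha=(\alpha_L+\alpha_R)/2$. We call $\ba$ \emph{tractable} if on $\cG$ there are both an FPTAS for the size of the slice and an efficient sampling scheme. The latter is an algorithm that comes within total variation distance $\epsilon$ of the uniform distribution in time $\mathrm{poly}(n/\epsilon)$. We call $\ba$ \emph{hard} if there is neither an FPRAS nor an efficient sampling scheme, unless $\mathbf{NP}=\mathbf{RP}$.

For $\mu>\lambda_c$, let $\alpha_+(\mu)>\alpha_-(\mu)$ be the root marginals in the even and odd phases of the $\Delta$-regular tree at fugacity $\mu$. Their mean increases strictly from $1/\Delta$ to $1/2$, and we let $\lambda(\alpha)$ be the fugacity at which it equals $\alpha$. Narang, Perkins, Wang and Wee \cite[Theorem 1.1]{NPWW} proved that $\ba$ is hard if $\alpha\in(1/\Delta,1/2)$ and
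\begin{equation}\label{eq:old}
\frac{\alpha_-(\lambda(\alpha))}{\alpha_+(\lambda(\alpha))}<\frac{\alpha_L}{\alpha_R}<\frac{\alpha_+(\lambda(\alpha))}{\alpha_-(\lambda(\alpha))}.
\end{equation}
Their algorithms treat a different model, in which only $|I\cap L|-|I\cap R|$ is fixed. Our first result supplies the matching algorithm for slices.

\begin{theorem}\label{thm:alg}
For every $\Delta\ge3$, every slice with $\alpha<1/\Delta$ is tractable.
\end{theorem}

In \cite[Problem 1.4]{NPWW} it is asked whether the slices with $\alpha\in(1/\Delta,1/2)$ that violate \eqref{eq:old} are tractable. The answer is no, for every $\Delta$ and every such $\alpha$.

\begin{theorem}\label{thm:hard}
Fix $\Delta\ge3$.
\begin{enumerate}
\item[(a)] There is an open set of hard slices that contains every slice with $\alpha\ge1/2$, and every slice with $\alpha\in(1/\Delta,1/2)$ that satisfies \eqref{eq:old} with non-strict inequalities.
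\item[(b)] For each $\alpha<1/2$, the slices of mean density $\alpha$ with $\min\{\alpha_L,\alpha_R\}$ sufficiently small are tractable.
\end{enumerate}
\end{theorem}

In particular, a slice with $\alpha_L=\alpha_R$ is tractable if $\alpha<1/\Delta$ and hard if $\alpha>1/\Delta$. For large degrees we locate the true boundary at every ratio.

\begin{theorem}\label{thm:limit}
Fix $A_L,A_R>0$. For all sufficiently large $\Delta$, the slice $(A_L/\Delta,A_R/\Delta)$ is tractable if $\min\{A_Le^{A_R},A_Re^{A_L}\}<e$, and hard if this minimum exceeds $e$.
\end{theorem}

For $A_L>1$ and $A_R\le A_L$, the threshold is thus $A_R=e^{1-A_L}$. In the same limit, \eqref{eq:old} becomes $A_Re^{-A_R}>A_Le^{-A_L}$, which for large $A_L$ requires $A_R$ to be larger by a factor of about $A_L/e$.

The closest earlier thresholds are those of Davies and Perkins \cite{DP} for independent sets of a given size in general graphs, and of Carlson, Davies, Kolla and Perkins \cite{CDKP} for the Ising model at fixed magnetization.

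\subsection{Overview of the techniques}

We use the bivariate model with fugacities $\bl=(\lambda_L,\lambda_R)$ and partition function
\[
Z_G(\bl)=\sum_I\lambda_L^{|I\cap L|}\lambda_R^{|I\cap R|}.
\]
Conditioned on $X=\bk$, it is uniform on the slice. The \emph{tilt} of an instance is the $\bl$ with $\E_{\bl}X=\bk$.

\subsubsection{Algorithms below the threshold}

A slice can be counted if its tilt satisfies $\min\{\lambda_L,\lambda_R\}<\lambda_c$. This step follows the local limit approach of \cite{JPSS,NPWW}. Tree uniqueness for such fugacities is covered by the fixed-point analysis of Chen, Liu and Yin \cite{CLY}. We give a short proof of the uniform contraction that we need, using the potential $\log\log(1+x)$ of Liu and Lu \cite{LL}.

As in \cite{DP}, the threshold then comes from an extremal inequality, and this is the main new step. We show that $\E|I|\ge2n/\Delta$ for every $G\in\cG$ once both fugacities are at least $\lambda_c$. Davies, Jenssen, Perkins and Roberts \cite[Theorem 2]{DJPR1} proved that the tree bounds the occupancy fraction from below for vertex-transitive bipartite graphs with a single fugacity. We start from the same kind of FKG inequality at each vertex. In place of transitivity, we sum these inequalities with weights that depend on the marginals.

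\subsubsection{Hardness above the threshold}

The reduction is from minimum bisection, and uses two-phase gadgets and isolated vertices as in \cite{Sly,CDKP,NPWW}. To go beyond \eqref{eq:old} we need phases that coexist at unequal fugacities. We therefore take as gadgets random lifts of any graph whose Bethe functional has two stable maximizers. A first moment bound, as in \cite{Von}, gives the upper estimates, and Ruozzi's inequality \cite{Ruozzi} gives the lower ones. Like \cite{SS}, we need no second moment. The base graphs are complete bipartite graphs and expanders with one vertex deleted.

\subsection{Future directions}

We fall short of a full classification for fixed $\Delta$. Away from the diagonal, a gap remains between the slices that we prove tractable and those that we prove hard, and we do not treat the critical curves themselves. Theorem~\ref{thm:general} gives a general criterion for hardness. It would be interesting to know whether every slice outside the closure of the region that it covers is tractable.

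\subsection{Organization}

Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:tilt} locates the tilt and proves all the tractability claims. Section~\ref{sec:red} contains the reduction. Section~\ref{sec:coex} constructs the base graphs and proves the hardness claims. Constants $c,C>0$ and implicit constants depend only on the fixed parameters.

\section{Counting and sampling when $\min\{\lambda_L,\lambda_R\}<\lambda_c$}\label{sec:alg}

Put $d=\Delta-1$ and $\cU=\{\bl\in(0,\infty)^2:\min\{\lambda_L,\lambda_R\}<\lambda_c\}$.

\begin{proposition}\label{prop:alg}
Let $\cK\subset\cU$ be compact. There are an FPTAS and an efficient sampling scheme for the independent sets with $X=\bk$, on all inputs $(G,\bk)$ with $G\in\cG$ whose tilt lies in $\cK$.
\end{proposition}

\subsection{Contraction and zero-freeness}

Let $\phi(x)=\log\log(1+x)$ and $\omega(x)=(1+x)\log(1+x)/x$. The derivative of $\omega$ with respect to $\log x$ is $1-\log(1+x)/x$. So $\omega$ is increasing, and it is convex in $\log x$.

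\begin{lemma}\label{lem:contract}
Suppose $\lambda_L\ge\lambda_R=D^D/(D-1)^{D+1}$ for a real number $D>d$. For $a\le d$ and $x_{ij}>0$, set $y_i=\lambda_R\prod_j(1+x_{ij})^{-1}$ and $x=\lambda_L\prod_{i\le a}(1+y_i)^{-1}$. Then
\[
\sum_{i,j}\left|\frac{\partial\phi(x)}{\partial\phi(x_{ij})}\right|\le\frac dD.
\]
\end{lemma}

\begin{proof}
By the chain rule, the sum equals $\omega(x)^{-1}\sum_i\frac{y_i}{1+y_i}\log\frac{\lambda_R}{y_i}$. Put
\[
x_*=\frac1{D-1},\qquad \gamma=\log(1+x_*),\qquad \beta=1-(D-1)\gamma\in(0,1),\qquad \sigma=\sum_i\log(1+y_i).
\]
Then $\omega(x_*)=D\gamma=\log(\lambda_R/x_*)$. The tangent to $\omega$ at $x_*$, together with $\lambda_L\ge\lambda_R$, gives
\[
\omega(x)\ge D\gamma+\beta\log(x/x_*)\ge D\gamma(1+\beta)-\beta\sigma.
\]
The derivative of $y\mapsto\frac y{1+y}\log\frac{\lambda_R}y+\beta\log(1+y)$ has the sign of $\log(\lambda_R/y)-(1-\beta)(1+y)$. This expression decreases and vanishes at $x_*$, so the function has maximum $\gamma(1+\beta)$. Hence
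\[
\sum_i\frac{y_i}{1+y_i}\log\frac{\lambda_R}{y_i}\le d\gamma(1+\beta)-\beta\sigma\le\frac dD\,\omega(x).\qedhere
\]
\end{proof}

The passage from contraction to zero-freeness is standard; see \cite{PR} and \cite[Section 2]{NPWW}. Write $\bl e^\theta=(\lambda_Le^{\theta_L},\lambda_Re^{\theta_R})$.

\begin{lemma}\label{lem:complex}
There is $\rho>0$ such that the following holds for $\bl\in\cK$, for complex $\theta$ with $\|\theta\|_\infty\le\rho$, and for every induced subgraph $F$ of $G\in\cG$. The function $Z_F(\bl e^\theta)$ has an analytic logarithm of modulus $O(n)$. This logarithm and the vertex marginals can be computed to additive error $\epsilon$ in deterministic time $\mathrm{poly}(n/\epsilon)$.
\end{lemma}

\begin{proof}
Splitting $\cK$ and exchanging sides, assume $\lambda_R\le\lambda_L$ on $\cK$. Lemma~\ref{lem:contract} then applies with $d/D$ bounded away from $1$. The ratios $R_{F,v}=\lambda_vZ_{F-N[v]}/Z_{F-v}$ satisfy Weitz's recursion
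\[
R_{F,v}=\lambda_v\prod_i(1+R_{F_i,v_i})^{-1},\qquad F_i=F-\{v,v_1,\dots,v_{i-1}\},
\]
where the $v_i$ are the neighbors of $v$. Each $v_i$ has at most $d$ neighbors in $F_i$.

For real fugacities in $\cK$, the finitely many two-level maps from left ratios to left ratios take values, in the coordinate $\phi$, in a fixed compact interval. Let $\Omega$ be a thin convex complex neighborhood of that interval. By continuity we can choose $\Omega$, and then $\rho$, so that these maps are uniform sup-norm contractions into $\Omega$. We can also ensure that one or two levels of the recursion with at most $\Delta$ children, started in $\phi^{-1}(\Omega)$, give bounded values with positive real part.

Induction on $|V(F)|$ now gives three statements. Left vertices of degree at most $d$ have ratio in $\phi^{-1}(\Omega)$; all ratios have positive real part; and $Z_F=Z_{F-v}(1+R_{F,v})\ne0$. Thus $\log Z_F$ is a sum of at most $2n$ bounded terms $\log(1+R)$. By contraction, truncating the recursion at depth $O(\log(n/\epsilon))$ computes each ratio to error $O(\epsilon/n)$.
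\end{proof}

\subsection{A local limit theorem}

\begin{lemma}\label{lem:llt}
For $\bl\in\cK$ and $\theta\in[-\pi,\pi]^2$ we have $|\E e^{i\theta\cdot X}|\le e^{-cn|\theta|^2}$. If $\E X=\bk+O(1)$ and $n$ is large, then $\Pr(X=\bk)\ge c/n$.
\end{lemma}

\begin{proof}
Let $U$ be the number of left vertices with no occupied neighbor. Given $I\cap R$, the variable $|I\cap L|$ is binomial with $U$ trials. Hence $|\E e^{i\theta\cdot X}|\le\E e^{-cU\theta_L^2}$.

Choose at least $n/\Delta^2$ left vertices with disjoint neighborhoods. Given $I\cap L$, they contribute to $U$ independently, each with probability at least $(1+\lambda_R)^{-\Delta}$. So $\E e^{-cU\theta_L^2}\le e^{-c'n\theta_L^2}$. The same argument applies to $\theta_R$, which proves the first claim.

Let $\Sigma$ be the covariance matrix of $X$. Lemma~\ref{lem:complex} and Cauchy's estimates give $\Sigma=O(n)$ and, for $\|\theta\|_\infty\le\rho/2$,
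\[
\log\E e^{i\theta\cdot(X-\bk)}=-\tfrac12\theta^{\mathsf T}\Sigma\theta+O(|\theta|+n|\theta|^3).
\]
The first claim gives $\Sigma\succeq cn\,\mathrm{Id}$. Apply Fourier inversion, rescale $\theta$ by $\sqrt n$, and use dominated convergence. This yields $\Pr(X=\bk)=(1+o(1))/(2\pi\sqrt{\det\Sigma})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alg}}

Enlarge $\cK$ slightly within $\cU$, and estimate $\E X$ on a grid of mesh $n^{-2}$ by Lemma~\ref{lem:complex}. The derivatives of $\E X$ are $O(n^2)$, so we find $\bl$ with $\E X=\bk+O(1)$. Then $\Pr(X=\bk)\ge c/n$. To sample, generate $I$ one vertex at a time from the approximate conditional marginals, and repeat until $X=\bk$. This needs $O(n\log(1/\epsilon))$ trials.

The size of the slice is $\lambda_L^{-k_L}\lambda_R^{-k_R}Z_G(\bl)\Pr(X=\bk)$, and
\[
\Pr(X=\bk)=\frac1{(n+1)^2}\sum_\theta e^{-i\theta\cdot\bk}\,\frac{Z_G(\bl e^{i\theta})}{Z_G(\bl)},
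\]
where $\theta$ runs over $\frac{2\pi}{n+1}\mathbb Z^2\cap(-\pi,\pi]^2$. The terms with $\|\theta\|_\infty>\rho$ contribute at most $e^{-c\rho^2n}$, and Lemma~\ref{lem:complex} approximates the others. This suffices when $n$ is large and $\epsilon\ge e^{-c\rho^2n/2}$. Otherwise, enumeration takes time $\mathrm{poly}(n/\epsilon)$. \qed

\section{Locating the tilt}\label{sec:tilt}

The main result of this section is the following bound.

\begin{proposition}\label{prop:occ}
Let $\Delta\ge3$, $G\in\cG$ and $\epsilon\ge0$. If $\min\{\lambda_L,\lambda_R\}\ge e^{-\epsilon}\lambda_c$, then $\E|I|\ge(2/\Delta-C\epsilon)n$, where $C$ depends only on $\Delta$.
\end{proposition}

\subsection{The occupancy bound}

Let $p_v=\Pr(v\in I)$. Give each vertex $v$ dummy half-edges so that it has exactly $\Delta$ half-edges. Assign to them numbers $z_1,\dots,z_\Delta$, equal to $1-p_u-p_v$ for an edge $uv$ and to $1-p_v$ for a dummy. Since $p_v=\lambda_v\Pr(I\cap N[v]=\varnothing)$, we have
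\begin{equation}\label{eq:local}
p_v\le\lambda_vz_i\quad\text{for all }i,\qquad\text{and}\qquad \frac{p_v}{1-p_v}\ge\lambda_v\prod_{i=1}^\Delta\frac{z_i}{1-p_v}.
\end{equation}
The second bound is the FKG inequality \cite{FKG} in $G-v$. Indeed, the measure is log-supermodular after the spins on one side are flipped, and all neighbors of $v$ lie on the same side.

Define
\[
z_*=1-\frac2\Delta,\qquad \tau=\min\Big\{\frac12,\frac1{1+\lambda_c}\Big\},\qquad \Lambda_1=\frac2{(\Delta-2)\tau}>\lambda_c .
\]
Let $\ell(p)\ge0$ be the relative entropy of $\mathrm{Bernoulli}(1/\Delta)$ with respect to $\mathrm{Bernoulli}(p)$. The next lemma, proved in Section~\ref{sec:weights}, provides the weights.

\begin{lemma}\label{lem:weights}
Let $\lambda_c\le\Lambda\le\Lambda_1$ and $\eta=\frac1\Delta\log(\Lambda/\lambda_c)$. There are nonnegative functions $W_L,W_R$, bounded in terms of $\Delta$, with the following property. Let $0<p\le\frac\Lambda{1+\Lambda}$, $0<q\le\frac{\lambda_c}{1+\lambda_c}$, $z=1-p-q$ and $s=z/z_*$. Suppose that either $s\ge1$, or both $p\le\Lambda z$ and $q\le\lambda_cz$. Then
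\begin{equation}\label{eq:edge}
W_L(p)\big(\log s+\ell(p)+\eta\big)+W_R(q)\big(\log s+\ell(q)\big)\ge s-1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:occ}]
The expectation $\E|I|$ increases when both fugacities are multiplied by the same factor, because the derivative is a variance. So we may assume $\lambda_R=e^{-\epsilon}\lambda_c\le\lambda_L$. Put $\Lambda=\max\{\lambda_L,\lambda_c\}$.

\emph{Case 1: $\Lambda\ge\Lambda_1$.} Here $\Lambda=\lambda_L$. For $u\in L$, the numbers $t_i=z_i/(1-p_u)$ lie in $[\tau,1]$, by the first bound in \eqref{eq:local} at the neighbors of $u$. We claim that
\[
\sum_it_i\le(\Delta-2)\Big(1+\Lambda\prod_it_i\Big).
\]
By multilinearity it is enough to check the corners of $[\tau,1]^\Delta$. With $j$ coordinates equal to $\tau$, the claim follows from $2-j(1-\tau)\le2\tau^{j-1}$. This is clear for $j\le2$ and $j\ge4$, and for $j=3$ it says $(1-2\tau)(1-\tau)\ge0$.

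By \eqref{eq:local}, $1-p_u\le(1+\Lambda\prod t_i)^{-1}$. Hence $\sum_iz_i\le\Delta-2$, that is, $p_u+\frac1\Delta\sum_{v\sim u}p_v\ge2/\Delta$. Summing over $u\in L$ proves the bound.

\emph{Case 2: $\Lambda<\Lambda_1$.} Since $\lambda_cz_*^\Delta=\frac1\Delta(1-\frac1\Delta)^{\Delta-1}$, the second bound in \eqref{eq:local} gives
\begin{equation}\label{eq:vertex}
\sum_{i=1}^\Delta\Big(\log\frac{z_i}{z_*}+\ell(p_v)+\eta\mathbf 1_{v\in L}\Big)\le\epsilon .
\end{equation}
Multiply this by $W_L(p_v)$ or $W_R(p_v)$, according to the side of $v$, and sum over $v$. The two sides have equally many dummies, so we may pair them arbitrarily. All half-edges now form $\Delta n$ pairs $(u,v)\in L\times R$.

We claim that each pair contributes at least $s-1$, where $s=(1-p_u-p_v)/z_*$. For an edge this is \eqref{eq:edge}. For a dummy pair with $s\ge1$ it also follows from \eqref{eq:edge}, because each $z_i$ is at least $1-p_u-p_v$. For a dummy pair with $s<1$, the two summands from \eqref{eq:vertex} are
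\[
\frac1\Delta\log\frac{\Lambda(1-p_u)}{p_u}\ge0\qquad\text{and}\qquad\frac1\Delta\log\frac{\lambda_c(1-p_v)}{p_v}\ge0,
\]
so the claim holds there too.

Thus $\sum(s-1)\le O(\epsilon n)$, with the sum over all pairs. Since $\sum s=\Delta(n-\E|I|)/z_*$, the result follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

For $\kappa\in[\frac12,1]$, consider the inequality
\begin{equation}\label{eq:kappa}
(1-\kappa+\kappa s)\log s\ge s-1.
\end{equation}
The function $\log s-(s-1)/(1-\kappa+\kappa s)$ vanishes at $1$. Its derivative has the sign of $(s-1)(s-(1-\kappa)^2/\kappa^2)$. So if \eqref{eq:kappa} holds at some $s_0<1$, it holds for all $s\ge s_0$. It holds for all $s>0$ when $\kappa=1$. Direct evaluation shows that it holds, with margin greater than $0.001$, at
\[
(\kappa,s_0)=(7/12,\,16/43),\qquad(0.6,\,0.3),\qquad(0.63,\,0.2).
\]
Note also that $p\le\Lambda z$ and $q\le\lambda_cz$ imply $z\ge1/(1+\Lambda+\lambda_c)$.

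\paragraph{The case $\Delta\ge4$.}
Take $W_L(p)=\kappa(\theta_L-p)/z_*$ and $W_R(q)=\kappa(\theta_R-q)/z_*$, where $\theta_L+\theta_R=1+z_*(1-\kappa)/\kappa$. Then $W_L+W_R=1-\kappa+\kappa s$, so \eqref{eq:edge} follows from \eqref{eq:kappa} if the weights are nonnegative. That can be arranged provided
\[
\frac{\Lambda_1}{1+\Lambda_1}+\frac{\lambda_c}{1+\lambda_c}\le1+z_*\frac{1-\kappa}\kappa .
\]
\begin{itemize}
\item For $\Delta\ge6$ we have $\lambda_c<\Lambda_1\le1$, and we take $\kappa=1$.
\item For $\Delta=5$ take $\kappa=7/12$. The left side is below $1.1$, and $s>0.48$.
\item For $\Delta=4$ take $\kappa=7/12$. Here $\lambda_c=27/16$ and $\Lambda_1=43/16$. The condition reads $\frac{43}{59}+\frac{27}{43}\le\frac{19}{14}$, which is true, and $s\ge16/43$.
\end{itemize}

\paragraph{The case $\Delta=3$.}
Now $\lambda_c=4$, $\Lambda=4e^{3\eta}\le10$, $0\le\eta<0.306$ and $s=3z$. Take
\[
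W_L(p)=(1.1+\eta-1.8p)_+,\qquad W_R(q)=(1.1-1.4\eta-1.8q)_+ .
\]
Before positive parts are taken, their sum is $0.4-0.4\eta+0.6s$. There are four cases.

(i) \emph{$s\ge1$.} By \eqref{eq:kappa} with $\kappa=0.6$, it suffices to show that $\eta W_L+W_R\,\ell(q)\ge0.4\eta\log s$. If $p\le\frac12$, then $\log s\le\log(3-3p)\le1.41-2p$, so $W_L\ge0.4\log s$. If $p>\frac12$, then $v:=\frac16-q>0$, $\log s<3v$ and $W_R\ge0.37$. Pinsker's inequality gives $\ell(q)\ge2(\frac16+v)^2\ge4v/3$. Hence $W_R\,\ell(q)\ge0.49v\ge1.2\eta v$.

(ii) \emph{$s<1$ and neither weight is truncated.} We need $(0.4-0.4\eta+0.6s)\log s\ge s-1$, and we know $s\ge3/(5+\Lambda)\ge0.2$. For $s\ge0.3$, use $\kappa=0.6$. For $s<0.3$ we have $\Lambda>5$, so $\eta>0.074$ and $0.4-0.4\eta+0.6s\le0.37+0.63s$. Then use $\kappa=0.63$.

For the other two cases we use the tangent to $\log\frac q{1-q}$ at $\frac16$, which lies above that function on $(0,0.8]$. It gives, on this range,
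\begin{equation}\label{eq:tangent}
-\log\big(0.6(1-q)\big)-\ell(q)=\log5+\tfrac13\log\frac q{4(1-q)}\le0.211+2.4q .
\end{equation}
Both weights vanish beyond $0.8$. If both weights are zero, then \eqref{eq:edge} is trivial for $s<1$.

(iii) \emph{$s<1$ and $W_L=0<W_R$.} Fix $q$. On the range where $W_L=0$, the slack in \eqref{eq:edge} is concave in $s$. At the upper end of this range it is nonnegative, by (i) and (ii). For the lower end, note that $1+\Lambda\le5e^{2.6\eta}$: the convex function $e^{-2.6\eta}+4e^{0.4\eta}$ is at most $5$ at $\eta=0$ and at $\eta=0.306$. So $p\le\Lambda z$ gives $s\ge s':=0.6(1-q)e^{-2.6\eta}$.

By \eqref{eq:tangent} and $e^{-x}\le1-x+x^2/2$, the negative of the slack at $s'$ is at most
\begin{align*}
&(1.1-1.4\eta-1.8q)(0.211+2.6\eta+2.4q)+0.6(1-q)(1-2.6\eta)+2.028\eta^2-1\\
&\quad=-0.1679+1.0046\eta-1.612\eta^2+(1.6602-6.48\eta)q-4.32q^2\\
&\quad\le-0.008-0.24\eta+0.82\eta^2<0 .
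\end{align*}
The last line comes from maximizing over $q$.

(iv) \emph{$s<1$ and $W_R=0<W_L$.} Fix $p$ and argue in the same way, using $s\ge0.6(1-p)$. At that endpoint the negative of the slack is at most
\begin{align*}
&(1.1+\eta-1.8p)(0.211-\eta+2.4p)+0.6(1-p)-1\\
&\quad=-0.1679-0.889\eta-\eta^2+(1.6602+4.2\eta)p-4.32p^2\\
&\quad\le-0.008-0.08\eta+0.021\eta^2<0 .
\end{align*}
This proves the lemma. \qed

\subsection{Proofs of the tractability claims}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $n$ be large. The convex function
\[
f(\theta)=\log Z_G(e^{\theta_L},e^{\theta_R})-\bk\cdot\theta
\]
is coercive, because $\log Z_G\ge n\max\{0,\theta_L,\theta_R\}$, $k_L,k_R>0$ and $k_L+k_R<n$. Its minimizer gives the tilt $\bl$.

By Proposition~\ref{prop:occ}, one coordinate, say $\lambda_R$, is at most $e^{-\epsilon}\lambda_c$ for a fixed $\epsilon>0$. Then \eqref{eq:local} gives $p_u/(1-p_u)\ge\lambda_L(1+\lambda_c)^{-\Delta}$ for all $u\in L$. Since $\alpha_L<2/3$, this bounds $\lambda_L$ from above. Finally, $p_v\le\lambda_v$ gives $\bl\ge\bk/n$. So the tilt lies in a fixed compact subset of $\cU$, and Proposition~\ref{prop:alg} applies.
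\end{proof}

For lopsided slices we use a bivariate form of an inequality from \cite{DJPR2}.

\begin{proposition}\label{prop:lopsided}
The slice $\ba$ is tractable if, for some $\Lambda>0$,
\[
\alpha_L<\frac\Lambda{1+\Lambda}\,e^{-\Delta\alpha_R\,\omega(\lambda_c)}\qquad\text{and}\qquad\alpha_R<\frac{\lambda_c}{1+\lambda_c}\,e^{-\Delta\alpha_L\,\omega(\Lambda)} .
\]
\end{proposition}

\begin{proof}
Let $(a_L,a_R)=\E X/n$. For $v\in R$, let $U_v$ count the neighbors of $v$ that have no occupied neighbor. Conditioning on one side at a time gives
\[
p_v=\frac{\lambda_R}{1+\lambda_R}\,\E(1+\lambda_L)^{-U_v},\qquad\sum_{v\in R}\E U_v\le\Delta na_L\frac{1+\lambda_L}{\lambda_L}.
\]
By Jensen's inequality, $a_R\ge\frac{\lambda_R}{1+\lambda_R}e^{-\Delta a_L\omega(\lambda_L)}$. The same holds with the sides exchanged.

Choose $\lambda'<\lambda_c$ so that the hypotheses still hold with $\lambda'$ in place of $\lambda_c$. Minimize $f$ subject to $\lambda_L\le\Lambda$ and $\lambda_R\le\lambda'$. At the minimizer, $\E X\le\bk$, with equality in each coordinate whose constraint is inactive. If $\lambda_R=\lambda'$, then the inequality above, with $a_L\le\alpha_L$ and $\omega(\lambda_L)\le\omega(\Lambda)$, gives $a_R>\alpha_R$, a contradiction. Likewise $\lambda_L<\Lambda$. So the minimizer is the tilt. It lies in $[k_L/n,\Lambda]\times[k_R/n,\lambda']$, and Proposition~\ref{prop:alg} applies.
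\end{proof}

For Theorem~\ref{thm:hard}(b), take $\Lambda/(1+\Lambda)>2\alpha$ and let $\alpha_R$ be small. For the tractable half of Theorem~\ref{thm:limit}, suppose by symmetry that $A_Re^{A_L}<e$. Take $\Lambda=x/\Delta$ with $x>A_Le^{A_R}$ fixed, and use $\Delta\lambda_c\to e$ and $\omega(0^+)=1$.

\section{Hardness from phase coexistence}\label{sec:red}

\subsection{The Bethe functional}

Let $S(p)$ and $S(p,q)$ be the entropies of $(p,1-p)$ and $(p,q,1-p-q)$. For a bipartite graph $B$, call $p\in[0,1]^{V(B)}$ \emph{admissible} if $p_u+p_v\le1$ on every edge. For such $p$ define
\[
\Phi_B(p)=\sum_v\big(p_v\log\lambda_v-(\deg v-1)S(p_v)\big)+\sum_{uv\in E(B)}S(p_u,p_v).
\]

\begin{fact}[Ruozzi {\cite[Section 4]{Ruozzi}}]\label{fact:ruozzi}
For every bipartite graph $B$, all positive vertex fugacities and every admissible $p$, we have $\log Z_B\ge\Phi_B(p)$.
\end{fact}

For interior $p$, define the \emph{messages} $x_{uv}=p_u/(1-p_u-p_v)$ on directed edges. For any neighbor $v$ of $u$,
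\begin{equation}\label{eq:grad}
\partial_u\Phi_B=\log\lambda_u-\log\frac{p_u}{1-p_u}-\sum_{w\sim u}\log(1+x_{wu})
=\log\lambda_u-\log x_{uv}-\sum_{w\sim u,\,w\ne v}\log(1+x_{wu}).
\end{equation}
This decreases from $+\infty$ to $-\infty$ as $p_u$ runs over its admissible range. So maximizers are interior, and they satisfy $x_{uv}=\lambda_u\prod_{w\ne v}(1+x_{wu})^{-1}$.

Call a maximizer \emph{stable} if the matrix with entry $x_{wu}/(1+x_{wu})$ in position $(uv,wu)$, for $w\ne v$, has spectral radius less than $1$. By \eqref{eq:grad}, a null vector of the Hessian would give this matrix the eigenvalue $-1$. So the Hessian at a stable maximizer is negative definite.

\begin{definition}\label{def:coex}
We call $\bl$ a \emph{coexistence point} if there is a bipartite graph $B$, of maximum degree at most $\Delta$ and without isolated vertices, such that:
\begin{enumerate}
\item[(i)] $\Phi_B$ has exactly two maximizers $p^+,p^-$, and both are stable;
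\item[(ii)] $\sum_{u\in L}p^+_u>\sum_{u\in L}p^-_u$;
\item[(iii)] some edge $e_0=u_0v_0$ has $x^+_{u_0v_0}>x^-_{u_0v_0}$ and $x^+_{v_0u_0}<x^-_{v_0u_0}$.
\end{enumerate}
\end{definition}

Let $\cD(\bl)$ be the closed convex hull of the density vectors $\E_{\bl}X/n$ of all graphs in $\cG$.

\begin{theorem}\label{thm:general}
If $\bl$ is a coexistence point, then every slice in the interior of $\cD(\bl)$ is hard.
\end{theorem}

\subsection{The gadgets}

Fix $\bl$ and $B$ as in Definition~\ref{def:coex}, and let $\Phi^*=\max\Phi_B$. Let $H$ be a graph on a large even number $h$ of vertices. Put $K=h^2$ and $N=h^{C_0}$, where $C_0$ is a large integer constant.

We build a random graph $F$. For each $i\in V(H)$, gadget $i$ has $N$ copies of every vertex of $B$. For each gadget and each edge of $B$, create $N$ numbered slots at each end. Assign the copies of each endpoint to these slots by independent uniform bijections, and join slots with equal numbers. Then, for each $ij\in E(H)$, take $K$ previously unused slot numbers of $e_0$ in each of gadgets $i$ and $j$. Pair up the corresponding edges, and exchange the right ends within each pair. Call the resulting edges \emph{crossing}. The graph $F$ is a lift of $B$, so it has maximum degree at most $\Delta$.

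The \emph{profile} $\pi=(\pi_i)_{i\in V(H)}$ of an independent set records, in $\pi_i\in[0,1]^{V(B)}$, the occupied fraction of the copies of each vertex in gadget $i$. Let $Z_F(\pi)$ be the total weight of the profile $\pi$. Let $p^{Y_i}$ be the nearer of $p^\pm$ to $\pi_i$, and let $\delta_i$ be its distance from $\pi_i$. Write $\cut(Y)$ for the number of edges $ij$ of $H$ with $Y_i\ne Y_j$.

For positive vectors $\xi,\zeta$ indexed by the directed edges of $B$, put
\[
r(\xi,\zeta)=\frac{(1+\xi_{u_0v_0}+\zeta_{v_0u_0})(1+\zeta_{u_0v_0}+\xi_{v_0u_0})}{(1+\xi_{u_0v_0}+\xi_{v_0u_0})(1+\zeta_{u_0v_0}+\zeta_{v_0u_0})}.
\]
The numerator minus the denominator is $(\xi_{u_0v_0}-\zeta_{u_0v_0})(\xi_{v_0u_0}-\zeta_{v_0u_0})$. Hence $J:=-\log r(x^+,x^-)$ is positive.

\begin{lemma}\label{lem:gadget}
With probability at least $0.9$, the following hold.
\begin{enumerate}
\item[(a)] Every profile satisfies
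\[
\log Z_F(\pi)\le hN\Phi^*-JK\cut(Y)-cN\sum_i\delta_i^2+O(h\log h).
\]
\item[(b)] For every $Y^*\in\{\pm1\}^{V(H)}$, some profile has $Y=Y^*$, $N\sum_i\delta_i^2=O(h\log h)$ and
\[
\log Z_F(\pi)\ge hN\Phi^*-JK\cut(Y^*)-O(h\log h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $\widehat\Phi(p;\xi)$ by replacing each term $S(p_u,p_v)$ of $\Phi_B(p)$ with
\[
\log(1+\xi_{uv}+\xi_{vu})-p_u\log\xi_{uv}-p_v\log\xi_{vu}.
\]
Its infimum over $\xi$ is $\Phi_B(p)$ for admissible $p$, and $-\infty$ otherwise. For interior $p$ the infimum is attained at the messages.

Fix a vertex set with profile $\pi$, and any positive vectors $\xi^i$. In each group of $N$ slots, the occupied slots form a uniform subset of a given size, independently of the other groups. Give each occupied slot in gadget $i$ the corresponding weight from $\xi^i$. The patterns with no doubly occupied edge then have total weight equal to the product, over all edges of $F$, of one plus the two slot weights. Dividing by the common weight of the patterns with profile $\pi$ bounds their number. With $e^{NS(p)}/(N+1)\le\binom N{pN}\le e^{NS(p)}$, we obtain
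\begin{equation}\label{eq:first}
\E Z_F(\pi)\le(N+1)^{O(h)}\exp\Big(N\sum_i\widehat\Phi(\pi_i;\xi^i)\Big)\prod_{ij\in E(H)}r(\xi^i,\xi^j)^K .
\end{equation}

If $\pi_i$ lies in a small fixed neighborhood of $p^\pm$, let $\xi^i$ be its messages. Elsewhere, compactness lets us choose $\xi^i$ from a fixed finite set so that $\widehat\Phi\le\Phi^*-c$. In both cases
\[
\widehat\Phi(\pi_i;\xi^i)\le\Phi^*-c\delta_i^2,\qquad\log r(\xi^i,\xi^j)=-J\mathbf 1_{Y_i\ne Y_j}+O(\delta_i+\delta_j).
\]
The total error is $O(Kh\sum\delta_i)\le\frac c2N\sum\delta_i^2+O(K^2h^3/N)$, and the last term is $O(1)$. There are $(N+1)^{O(h)}$ profiles, so Markov's inequality gives (a) with probability at least $0.95$.

(b) We first construct an admissible vector $p$ on $F$. Give each directed edge of $F$ the message that it has in $p^{Y_i^*}$, where $i$ is the gadget containing its tail. Let $\nu_{uv}$ be the law proportional to $(x_{uv},x_{vu},1)$, and let $\nu_v$ be the marginal of $v$ in $p^{Y^*_i}$. The fixed-point equations give $\lambda_u=(\nu_u/(1-\nu_u))^{1-\deg u}\prod_vx_{uv}$. Write $p_e$ for the law $(p_u,p_v,1-p_u-p_v)$ on an edge $e=uv$. Substituting for $\lambda_u$ in $\Phi_F$ yields
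\begin{equation}\label{eq:KL}
\Phi_F(p)=hN\Phi^*-JK\cut(Y^*)-\sum_e\KL(p_e\|\nu_e)+\sum_v(\deg v-1)\KL(p_v\|\nu_v).
\end{equation}

By stability, there is $m=O(\log h)$ such that the $m$th powers of the stability matrices of $p^\pm$ have row sums at most $h^{-4}$. There are at most $h^4$ crossing edges. Exploring their neighborhoods to radius $m+1$ exposes $h^{O(1)}$ slots, with an exponent independent of $C_0$. So for large $C_0$, with probability at least $0.95$, these neighborhoods are disjoint trees.

On each crossing edge $e$, set $p_e=\nu_e$. Moving outward to depth $m$, give a child $v$ of a vertex $u$ the value
\[
p_v=(1-p_u)\frac{x_{vu}}{1+x_{vu}}.
\]
Set $p_v=\nu_v$ at all other vertices. On each parent--child edge so treated, $p_e$ and $\nu_e$ have the same conditional law given the parent. Hence $\KL(p_e\|\nu_e)=\KL(p_u\|\nu_u)$, and in \eqref{eq:KL} these terms cancel the vertex terms at depth less than $m$.

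The values $\nu_v$ obey the same recursion, so each step multiplies $|p-\nu|$ by $x_{vu}/(1+x_{vu})$. The deviations at depth $m$ therefore sum to $O(h^{-4})$ for each crossing edge. Thus $p$ is admissible, and the edges leaving depth $m$ cost $O(1)$ in total. We conclude that $\Phi_F(p)\ge hN\Phi^*-JK\cut(Y^*)-O(1)$.

Next let $\sigma(\pi_i)$ be the sum of the left coordinates of $\pi_i$, and let $g=\sigma(p^+)-\sigma(p^-)>0$. Multiply the left fugacity in gadget $i$ by $e^{tY_i^*}$, where $t=(J+1)Kh/(gN)$. Apply Fact~\ref{fact:ruozzi} to this model with the same $p$. For large $C_0$, the vertices with $p_v\ne\nu_v$ change the added term by $O(1)$. Taking the heaviest profile, we find $\pi$ with
\[
\log Z_F(\pi)\ge hN\Phi^*-JK\cut(Y^*)-tN\sum_iY_i^*\big(\sigma(\pi_i)-\sigma(p^{Y_i^*})\big)-O(h\log h).
\]
Suppose $Y$ and $Y^*$ differ in $j$ places. The last sum is at most $-gj+O(\sum\delta_i)$, and $\cut(Y)\ge\cut(Y^*)-hj$. Also $O(tN\sum\delta_i)\le\frac c2N\sum\delta_i^2+O(1)$. Comparison with (a) gives
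\[
\frac c2N\sum_i\delta_i^2+Khj\le O(h\log h).
\]
So $j=0$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We reduce from minimum bisection, which is $\mathbf{NP}$-hard \cite{GJS}. Let $b(H)$ be the minimum size of a bisection of $H$, and assume that $F$ satisfies Lemma~\ref{lem:gadget}.

Add isolated vertices to $F$ until each side has $2hN|V(B)|$ vertices. The point $\ba$ is interior to the convex hull of the density vectors of finitely many graphs in $\cG$. Add disjoint copies of these graphs, obtaining $G\in\cG$ with $n=\Theta(hN)$. Let $V$ be the contribution of $G-F$ to $X$, and let $a^\pm=(\sum_Lp^\pm_u,\sum_Rp^\pm_v)$. Since $\ba$ is interior, we can choose the numbers of copies, depending only on $h$, so that
\[
\E V+\frac{hN}2(a^++a^-)=\bk+O(1).
\]

The vector $V$ is a sum of $O(n)$ independent bounded vectors. Hoeffding's inequality gives $\Pr(V=y)\le Ce^{-c|y-\E V|^2/n}$. Conversely,
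\[
\Pr(V=y)\ge n^{-O(1)}e^{-C|y-\E V|^2/n}\qquad\text{for integer vectors $y$ with }|y-\E V|=o(n).
\]
To see this, note that the contribution of the copies is within $O(\sqrt n)$ of its mean with probability at least $1/2$. Then apply Stirling's formula to the $\Theta(n)$ added isolated vertices on each side.

Let $\mathcal S$ be the slice of $G$, and let $X(\pi)$ be the contribution of a profile to $X$. Then
\[
|\mathcal S|\,\lambda_L^{k_L}\lambda_R^{k_R}=Z_{G-F}(\bl)\sum_\pi Z_F(\pi)\Pr\big(V=\bk-X(\pi)\big),
\]
where
\[
\bk-X(\pi)-\E V=-\frac N2(a^+-a^-)\sum_iY_i+O\Big(1+N\sum_i\delta_i\Big).
\]
We bound the terms of the sum in three ways.
\begin{itemize}
\item Suppose $\sum Y_i\ne0$. Either $\sum\delta_i\ge c'$, so that $N\sum\delta_i^2=\Omega(N/h)$, or the displayed deviation is $\Omega(N)$. In both cases the term is at most $\exp(hN\Phi^*-\Omega(N/h))$. This is negligible, because $N/h\gg Kh^2$.
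\item If $Y$ is a bisection, the term is at most $\exp(hN\Phi^*-JK\cut(Y)+O(h\log h))$.
\item Apply Lemma~\ref{lem:gadget}(b) to a minimum bisection. By Cauchy--Schwarz, the squared deviation of that profile is $O(nh\log h)$. So its term is at least $\exp(hN\Phi^*-JKb(H)-O(h\log h))$.
\end{itemize}
Therefore
\[
\log|\mathcal S|=hN\Phi^*+\log Z_{G-F}(\bl)-k_L\log\lambda_L-k_R\log\lambda_R-JKb(H)+O(h\log h).
\]
Since $K=h^2$, a constant-factor approximation to $|\mathcal S|$ determines $b(H)$. The same bounds show that the vector $Y$ of a uniform element of $\mathcal S$ is a minimum bisection with probability $1-o(1)$. So either an FPRAS or a sampler finds $b(H)$ with bounded error.

The reduction uses $O(\log h)$ digits of finitely many fixed real numbers. We remove this advice as in \cite{KL}. Given a SAT instance, try every digit string, run the search-to-decision reduction with each, and accept only a verified assignment. This gives $\mathbf{NP}=\mathbf{RP}$. \qed

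\subsection{Points of $\cD(\bl)$}

\begin{lemma}\label{lem:points}
\begin{enumerate}
\item[(a)] If $B\in\cG$ has $m$ vertices on each side, then $\cD(\bl)$ contains a convex combination of the vectors $\frac1m(\sum_Lp_u,\sum_Rp_v)$, where $p$ ranges over the maximizers of $\Phi_B$.
\item[(b)] $\cD(\bl)$ contains a nondegenerate triangle $T(\bl)$ that depends continuously on $\bl$ and has $(\frac{\lambda_L}{1+\lambda_L},\frac{\lambda_R}{1+\lambda_R})$ as a vertex. If $\Delta\to\infty$ and $\Delta\bl\to(x,y)\in(0,\infty)^2$, then $\Delta T(\bl)$ converges to a nondegenerate triangle $T_\infty(x,y)$, which is continuous in $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ be a random $N$-lift of $B$. The bound \eqref{eq:first}, with one gadget and no crossing edges, shows that with positive probability $Z_F(\pi)\le N^{O(1)}e^{N\Phi_B(\pi)}$ for all $\pi$. Fact~\ref{fact:ruozzi} gives $Z_F\ge e^{N\max\Phi_B}$. So the profile concentrates near the maximizers as $N\to\infty$.

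(b) Take $K_{j,\Delta}$ with $\Delta-j$ isolated left vertices added, for $j=0,\lfloor\Delta/2\rfloor,\Delta$. Its density vector is the stated vertex minus
\[
\frac{\Big(\frac j\Delta\frac{\lambda_L}{1+\lambda_L}\big((1+\lambda_R)^\Delta-1\big),\ \frac{\lambda_R}{1+\lambda_R}\big((1+\lambda_L)^j-1\big)\Big)}{(1+\lambda_L)^j+(1+\lambda_R)^\Delta-1}.
\]
The two nonzero differences are not parallel, because $((1+\lambda_L)^j-1)/j$ increases strictly with $j$. In the limit the same holds because $(e^{tx}-1)/t$ increases strictly with $t$.
\end{proof}

\section{Coexistence at unequal fugacities}\label{sec:coex}

\subsection{Biregular graphs}

If $B$ has all left degrees $a$ and all right degrees $b$, then $\Phi_B(p)=\sum_{uv}\Psi_{a,b}(p_u,p_v)$, where
\[
\Psi_{a,b}(p,q)=\frac{p\log\lambda_L-(a-1)S(p)}a+\frac{q\log\lambda_R-(b-1)S(q)}b+S(p,q).
\]
For a point $(p,q)$ write $x=p/(1-p-q)$, $y=q/(1-p-q)$ and $w=\frac x{1+x}\cdot\frac y{1+y}$.

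\begin{lemma}\label{lem:bireg}
Let $2\le a,b\le\Delta$, and suppose that $\Psi_{a,b}$ has more than one maximizer. Then it has exactly two. Both have $(a-1)(b-1)w<1$ and negative definite Hessian, and $\bl$ is a coexistence point.
\end{lemma}

\begin{proof}
For fixed $p$, the unique maximizing $q$ is given by $y=\lambda_R(1+x)^{1-b}$. Along this curve, $p$ increases with $x$, while $y$ and $q$ decrease. The derivative of $\max_q\Psi_{a,b}$ in $p$ is $(\log\lambda_L-\chi)/a$, where $\chi=\log x+(a-1)\log(1+y)$. Moreover,
\[
\frac{d\chi}{d\log x}=1-(a-1)(b-1)w,\qquad\frac1w=\Big(1+\frac1x\Big)\Big(1+\frac{(1+x)^{b-1}}{\lambda_R}\Big).
\]
The last expression is strictly log-convex in $\log x$. So the derivative of $\chi$ is negative on at most one interval, and positive off its closure.

Two maximizers force three sign changes of $\log\lambda_L-\chi$. Hence there are exactly three roots, all simple, and the maximizers are the outer two. There $(a-1)(b-1)w<1$.

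Let $B$ be the complete bipartite graph with these degrees. Since $B$ is connected, the maximizers of $\Phi_B$ are the two corresponding vectors that are constant on each side. Their stability matrices have spectral radius $\sqrt{(a-1)(b-1)w}<1$. This gives the claim about the Hessian, and the orderings in Definition~\ref{def:coex} were noted above.
\end{proof}

Now take $a=b=\Delta$ and $\bl=(\mu,\mu)$ with $\mu>\lambda_c$. The symmetric critical point has $(\Delta-1)^2w>1$, so it is not a maximizer. By symmetry there are two maximizers, and they are the outer fixed points of the tree recursion:
\[
\nu_+(\mu)=(\alpha_+(\mu),\alpha_-(\mu)),\qquad\nu_-(\mu)=(\alpha_-(\mu),\alpha_+(\mu)).
\]
In particular, $(\mu,\mu)$ is a coexistence point.

\subsection{An expander with one vertex deleted}

\begin{lemma}\label{lem:defect}
Let $M\subset(\lambda_c,\infty)$ be a compact interval and let $\epsilon>0$. There is a continuous function $\theta:M\to(0,\epsilon)$ such that $(\mu e^{\theta(\mu)},\mu)$ is a coexistence point for every $\mu\in M$. Moreover, $\nu_\pm(\mu)\in\cD(\mu,\mu)$.
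\end{lemma}

\begin{proof}
Let $G_0$ be a $\Delta$-regular bipartite graph with $m$ vertices on each side, girth greater than $g$, and edge expansion at least a positive constant depending only on $\Delta$. Random regular bipartite graphs provide such graphs for every $g$ and arbitrarily large $m$. We first choose a small $\delta_0>0$, then a large $g$, then a large $m$. Implicit constants are uniform in $\mu\in M$ and independent of $g$ and $m$.

Let $B$ be $G_0$ with a left vertex $u_*$ deleted. We view admissible vectors on $B$ as vectors on $G_0$ with $p_{u_*}=0$. Let $\Psi$ be $\Psi_{\Delta,\Delta}$ at $(\mu,\mu)$. At $\bl=(\mu e^{s/m},\mu)$ we have
\[
\Phi_B(p)=\sum_{uv\in E(G_0)}\Psi(p_u,p_v)+s\bar p,\qquad\text{where }\bar p=\frac1m\sum_{u\in L}p_u .
\]

\emph{Step 1: every maximizer has a type.} By Lemma~\ref{lem:bireg}, $\Psi\le\max\Psi-c\operatorname{dist}(\cdot,\{\nu_\pm\})^2$. Compare a maximizer $p$ with the vector $\nu_+$, modified to vanish at $u_*$. For $0\le s\le m$ this gives
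\begin{equation}\label{eq:energy}
c\sum_{uv}\operatorname{dist}\big((p_u,p_v),\{\nu_\pm\}\big)^2\le s(\bar p-\alpha_+)+C_1 .
\end{equation}
We restrict to $0\le s\le s_1:=2C_1/\min_M(\alpha_+-\alpha_-)$, so that the right side is $O(1)$.

Call an edge \emph{$\pm$-good} if $(p_u,p_v)$ is within $\delta_0$ of $\nu_\pm$. All but $O(1)$ edges are good, and no vertex meets good edges of both signs. So the set of vertices that meet a $+$-good edge has $O(1)$ boundary edges. By expansion, all but $O(1)$ edges are good with one common sign, which we call the \emph{type} of $p$. By \eqref{eq:energy}, the two side averages of $p$ are within $O(m^{-1/2})$ of $\nu_\pm$, according to the type.

\emph{Step 2: there is at most one maximizer of each type, and it is stable.} Let $p,p'$ be maximizers of the same type, possibly equal. Let $\gamma_{vu}$ be the larger of their two values of $x_{vu}/(1+x_{vu})$. The fixed-point equations give
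\[
|\log x_{uv}-\log x'_{uv}|\le\sum_{v'\sim u,\,v'\ne v}\gamma_{v'u}\,|\log x_{v'u}-\log x'_{v'u}| .
\]
A non-backtracking walk of length $g$ uses distinct edges, and all but $O(1)$ of them are good for both $p$ and $p'$. Also $\gamma\le1$ on every edge. So the $g$th power of the coefficient matrix has row sums at most
\[
O(1)\,\big((\Delta-1)^2(w+O(\delta_0))\big)^{g/2},
\]
where $w$ is evaluated at $\nu_\pm$. This is less than $1$ by Lemma~\ref{lem:bireg} and our choice of $\delta_0$ and $g$. Hence $p=p'$, and $p$ is stable.

\emph{Step 3: the type changes.} At $s=s_1$, type $-$ would make the right side of \eqref{eq:energy} negative. So the type there is $+$.

At $s=0$, order vectors increasingly on $L$ and decreasingly on $R$. The admissible vectors form a lattice. Since $\partial_p\partial_q\Psi<0$, the function $\Phi_{G_0}$ is supermodular. So a maximizer $p$ of $\Phi_B$ satisfies
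\[
\Phi_{G_0}(p\wedge\nu_-)+\Phi_{G_0}(p\vee\nu_-)\ge\Phi_{G_0}(p)+\max\Phi_{G_0}.
\]
The vector $p\wedge\nu_-$ vanishes at $u_*$, so the first term is at most $\Phi_{G_0}(p)$. Hence $p\vee\nu_-$ maximizes $\Phi_{G_0}$, and therefore equals $\nu_+$ or $\nu_-$. Its value at $u_*$ is $\alpha_-$, so it equals $\nu_-$. Thus $p$ lies below $\nu_-$ and has type $-$.

\emph{Step 4: conclusion.} For each type, the set of $(\mu,s)$ having a maximizer of that type is closed. Also, $\bar p$ at a maximizer is nondecreasing in $s$. So for each $\mu$ exactly one $s(\mu)\in(0,s_1)$ has maximizers of both types. The function $s(\mu)$ has closed graph, so it is continuous. Any edge that is good for both maximizers serves as $e_0$. Take $\theta(\mu)=s(\mu)/m$.

Finally, apply Lemma~\ref{lem:points}(a) at $s=0$ to $B$ together with one isolated left vertex, and let $m\to\infty$. This gives $\nu_-\in\cD(\mu,\mu)$, and $\nu_+\in\cD(\mu,\mu)$ follows by symmetry.
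\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(a)}

Let $\mathcal H$ be the union of the interiors of $\cD(\bl)$ over all coexistence points $\bl$. This set is open, and its points are hard by Theorem~\ref{thm:general}.

For $\mu>\lambda_c$, the set $\cD(\mu,\mu)$ contains the triangle with vertices $\nu_+(\mu)$, $\nu_-(\mu)$ and $\frac\mu{1+\mu}(1,1)$. A slice satisfying \eqref{eq:old} is interior to this triangle for $\mu$ slightly below $\lambda(\alpha)$. As $\mu\to\infty$, the vertices tend to $(1,0)$, $(0,1)$ and $(1,1)$, while $\alpha_++\alpha_-<1$. So each slice with $\alpha\ge1/2$ is interior to the triangle for large $\mu$.

By symmetry, it remains to show that $\ba^0=\nu_+(\mu_0)$ lies in $\mathcal H$ for each $\mu_0>\lambda_c$. The critical points of $\Psi_{\Delta,\Delta}$ are the solutions of
\begin{equation}\label{eq:treemap}
\bl=\frac{\big(p(1-p)^{\Delta-1},\,q(1-q)^{\Delta-1}\big)}{(1-p-q)^\Delta}.
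\end{equation}
The Hessian at $\ba^0$ is nonsingular, so this map has a smooth local inverse $\nu(\bl)$ near $(\mu_0,\mu_0)$. If $\lambda_L>\lambda_R$, then exchanging $p$ and $q$ shows that every maximizer has $p\ge q$. For $\bl$ near $(\mu_0,\mu_0)$, the maximizers lie near $\nu_\pm(\mu_0)$, so the only one is $\nu(\bl)$. Lemma~\ref{lem:points}(a), applied to $K_{\Delta,\Delta}$, then gives $\nu(\bl)\in\cD(\bl)$.

Let $f(p,q)=\log(\lambda_L/\lambda_R)$, computed from \eqref{eq:treemap}. The function $t(1-t)^{\Delta-1}$ peaks at $1/\Delta$ and takes equal values at $\alpha_\pm$. So $\alpha_-<1/\Delta<\alpha_+$, and both partial derivatives of $f$ are negative at $\ba^0$.

Since $\alpha_+<\mu_0/(1+\mu_0)$, we can choose an interior point $Q$ of $T(\mu_0,\mu_0)$ that exceeds $\ba^0$ in both coordinates. It remains interior to $\cD(\bl)$ for $\bl$ near $(\mu_0,\mu_0)$. Let $\mathcal L$ be the line through $\ba^0$ and $Q$. Near $\ba^0$, the function $f$ decreases strictly along $\mathcal L$ in the direction of $Q$. The curve $\mu\mapsto\nu(\mu,\mu)$ lies in $\{f=0\}$, so it crosses $\mathcal L$ transversally at $\ba^0$.

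Apply Lemma~\ref{lem:defect} with a small interval $M$ centered at $\mu_0$, and then a small $\epsilon$. The continuous curve $\mu\mapsto\nu(\mu e^{\theta(\mu)},\mu)$ has its endpoints on opposite sides of $\mathcal L$. So it meets $\mathcal L$ near $\ba^0$, at a point $\nu(\bl)$ with $\bl$ a coexistence point. There $f=\theta(\mu)>0$, so $\ba^0$ lies strictly between $\nu(\bl)$ and $Q$. Hence $\ba^0$ is interior to $\cD(\bl)$. \qed

\subsection{Proof of hardness in Theorem~\ref{thm:limit}}

\begin{lemma}\label{lem:dense}
If $x,y>e$, there are coexistence points $\bl^{(\Delta)}$, for all large $\Delta$, with $\Delta\bl^{(\Delta)}\to(x,y)$.
\end{lemma}

\begin{proof}
Assume $x\ge y$. Put $a=\Delta$, $b=\lfloor\Delta y/x\rfloor$, $\lambda_R=y/a$ and $\lambda_L=\xi/b$, where $|\xi-y|\le\delta$ and $\delta$ is small. Write $(p,q)=(P/b,Q/a)$. Maximizers of $\Psi_{a,b}$ have $P\le\xi$ and $Q\le y$. Uniformly on bounded sets,
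\[
ab\,\Psi_{a,b}\longrightarrow f_\xi(P,Q)=P\Big(1+\log\frac\xi P\Big)+Q\Big(1+\log\frac yQ\Big)-PQ .
\]

The only critical point of $f_y$ on the diagonal satisfies $Pe^P=y>e$. So it has $P>1$ and is a saddle. Hence, for small $\delta$, no $f_\xi$ has a maximizer on the diagonal. Moreover,
\[
f_\xi(P,Q)-f_\xi(Q,P)=(P-Q)\log(\xi/y).
\]
So the maximizers have $P>Q$ at $\xi=y+\delta$, and $P<Q$ at $\xi=y-\delta$. By uniform convergence, the maximizers of $\Psi_{a,b}$ have the same three properties for large $\Delta$.

The values of $\xi$ admitting a maximizer with $P>Q$ form a nonempty closed set, and so do those admitting one with $P<Q$. These two sets cover $[y-\delta,y+\delta]$, so they meet. Lemma~\ref{lem:bireg} gives a coexistence point. Now let $\delta\to0$ slowly.
\end{proof}

Let $\bm A=(A_L,A_R)$ satisfy $\min\{A_Le^{A_R},A_Re^{A_L}\}>e$. The function $\min\{A_Le^{tA_R},A_Re^{tA_L}\}$ is continuous and strictly increasing in $t$. So there is $t\in(0,1)$ such that $(x,y)=(A_Le^{tA_R},A_Re^{tA_L})$ satisfies
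\begin{equation}\label{eq:window}
e<\min\{x,y\}<e/t .
\end{equation}
Choose an interior point $\bm Q$ of $T_\infty(x,y)$. Put $\bm A'=\bm A+\delta(\bm A-\bm Q)$, and define $(x',y')$ from $\bm A'$ with the same $t$. For small $\delta>0$, the pair $(x',y')$ satisfies \eqref{eq:window}, and $\bm Q$ is interior to $T_\infty(x',y')$. Let $\bl^{(\Delta)}$ be the coexistence points that Lemma~\ref{lem:dense} gives for $(x',y')$.

Put $D=\lfloor t\Delta\rfloor$. After multiplication by $\Delta$, the maximizers of $\Psi_{D,D}$ at $\bl^{(\Delta)}$ are bounded. By \eqref{eq:treemap} with $D$ in place of $\Delta$, their limit points solve
\[
P=x'e^{-tQ},\qquad Q=y'e^{-tP}.
\]
Every solution has $t^2PQ\le t\min\{x',y'\}/e<1$. So the map $P\mapsto x'\exp(-ty'e^{-tP})$ has slope less than $1$ at each of its fixed points, and the solution is unique. It is therefore $\bm A'$.

Apply Lemma~\ref{lem:points}(a) to $K_{D,D}$, together with Lemma~\ref{lem:points}(b). The convex sets $\Delta\cD(\bl^{(\Delta)})$ contain points converging to $\bm A'$ and to the three vertices of $T_\infty(x',y')$. The point $\bm A=(\bm A'+\delta\bm Q)/(1+\delta)$ is interior to the convex hull of these four limits. So $\bm A/\Delta$ is interior to $\cD(\bl^{(\Delta)})$ for all large $\Delta$, and it is hard by Theorem~\ref{thm:general}. \qed

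\end{document}
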